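\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Ts}{T_{start}}
\newcommand{\Te}{T_{end}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Clear}{\textbf{Clear}}
\newcommand{\Pull}{\textbf{Pull}}
\newcommand{\Advance}{\textbf{Advance}}
\newcommand{\Spread}{\textbf{Spread}}

\begin{document}

\title{An $O^{*}(2.7^{k})$-Time Algorithm for the Flip Distance Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flip distance between two triangulations of a planar point set is the least number of flips that turn one into the other. \textsc{Parameterized Flip Distance} asks whether this number equals a given integer $k$. Feng, Li, Meng and Wang solved the problem in time $O^{*}(k\cdot 32^{k})$, and Aichholzer, Dorfer and Kobbe recently lowered the bound to $O^{*}(16^{k})$. We show that a shortest flip sequence can be reordered and cut into three parts. The first part is found by a search from the initial triangulation, the last by a different search from the final triangulation, and the middle part with the help of a matching between crossing edges. This gives a deterministic algorithm running in time $O^{*}(2.7^{k})$. With polynomial space we obtain time $O^{*}(6.07^{k})$.
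\end{abstract}

\section{Introduction}

Let $\cal P$ be a set of $n$ points in the plane. A \emph{triangulation} of $\cal P$ divides its convex hull into triangles whose vertex set is $\cal P$. When two triangles form a convex quadrilateral, a \emph{flip} exchanges their common edge for the other diagonal. The \emph{flip distance} of two triangulations is the length of a shortest sequence of flips leading from one to the other.

Equivalently, it is their distance in the \emph{triangulations graph}, whose vertices are the triangulations of $\cal P$ and whose edges are the flips. Lawson \cite{Lawson} proved that this graph is connected and has diameter $O(n^{2})$. Hurtado et al.\ \cite{Hurtado} gave point sets with quadratic diameter.

Computing the flip distance was shown to be NP-hard by Lubiw and Pathak \cite{Lubiw} and APX-hard by Pilz \cite{Pilz}. Aichholzer et al.\ \cite{AMP} proved NP-hardness for simple polygons. For convex polygons the problem is equivalent to computing the rotation distance of binary trees \cite{STT}, and Dorfer \cite{Dorfer} recently proved that this case is NP-hard too.

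For the parameter $k$, the convex case has linear kernels \cite{Lucas,Kelk} and an $O^{*}(3.82^{k})$-time algorithm due to Li and Xia \cite{LiXia}. These results use the fact that shortest sequences in a convex polygon never flip an edge common to both triangulations, which fails for general point sets. For general point sets, Kanj, Sedgwick and Xia \cite{KSX} gave an $O^{*}(c^{k})$-time algorithm with $c\le 2\cdot 14^{11}$. Feng, Li, Meng and Wang \cite{Feng} reduced the time to $O^{*}(k\cdot 32^{k})$. The best published bound is $O^{*}(16^{k})$, by Aichholzer, Dorfer and Kobbe \cite{ADK}.

In this paper we search from both triangulations. We describe two nondeterministic construction processes, count their branches, and show that the gap between them can be closed at a small cost. The result is a deterministic $O^{*}(2.7^{k})$-time algorithm for arbitrary point sets (Theorem~\ref{thm:main}). This bound is also below that of Li and Xia for convex polygons. The algorithm uses exponential space, and its polynomial factor has a large degree. The first process alone gives an algorithm with time $O^{*}(6.07^{k})$, polynomial space and a small polynomial factor (Theorem~\ref{thm:space}). Both results extend to polygonal regions with holes and interior points.

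\section{Preliminaries}

An \emph{edge} is a segment that joins two points of $\cal P$ and contains no other point of $\cal P$. We identify a triangulation with its edge set, which is a maximal set of pairwise non-crossing edges. All triangulations of $\cal P$ have the same number of edges, and this number is less than $3n$. We number the points and order edges lexicographically.

A flip $f$ requires a strictly convex quadrilateral. As in \cite{KSX,Feng}, we write $\varepsilon(f)$ for the edge that $f$ removes and $\varphi(f)$ for the edge that it inserts. We also say that $f$ \emph{destroys} two triangles and \emph{creates} two triangles. A flip sequence is \emph{shortest} if its length is the flip distance between its first and last triangulation.

\begin{quote}
\textsc{Parameterized Flip Distance}\\
\textbf{Input:} Triangulations $\Ts$ and $\Te$ of $\cal P$, and an integer $k$.\\
\textbf{Question:} Is $k$ the flip distance between $\Ts$ and $\Te$?
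\end{quote}

An edge of the current triangulation is \emph{necessary} if it is not in $\Te$. For a triangulation $N$, let $\delta(N)$ be the number of triangles of $N$ that are not triangles of $\Te$. The notation $O^{*}$ hides factors polynomial in the input size and the parameter.

\section{The Faster Algorithm for \textsc{Parameterized Flip Distance}}

Let $F$ be a flip sequence. When we follow $F$, edges or triangles created by different flips count as different objects, even if they coincide in the plane. They also count as different from the initial ones. When we compare two triangulations, edges are simply segments. The graph $D_F$ below is a variant of the dependency graph of \cite{KSX}.

\begin{definition}
The acyclic multigraph $D_F$ has the flips of $F$ as nodes, and one arc $f\to g$ for each triangle created by $f$ and destroyed by $g$. A flip $g$ \emph{continues} $f$ if $\varepsilon(g)=\varphi(f)$. The auxiliary graph $G_F$ is obtained from $D_F$ by adding a \emph{back arc} $g\to f$ whenever $g$ continues $f$.
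\end{definition}

All indegrees and outdegrees in $D_F$ are at most two. Let $\Anc(g)$ be the set of \emph{ancestors} of $g$ in $D_F$, including $g$. The triangles on one side of the edge $\varepsilon(g)$ replace one another during $F$: each is created by the flip that destroys the previous one, and the last is destroyed by $g$. Hence:
\begin{quote}
$(*)$ Every flip that creates or destroys a triangle with side $\varepsilon(g)$ is an ancestor of $g$. In particular, if $g$ continues $f$, then $f\in\Anc(g)$.
\end{quote}

\begin{lemma}[cf.\ \cite{KSX}]\label{lem:topo}
Every topological sorting of $D_F$ is a flip sequence with the same first and last triangulation as $F$, in which each flip destroys and creates the same triangles as in $F$.
\end{lemma}
\begin{proof}
Any topological sorting arises from $F$ by repeatedly swapping consecutive flips that are not joined by an arc. Two such flips destroy four different triangles, all present before the first of the two. So they commute.
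\end{proof}

A set $I$ of flips is a \emph{lower set} if it contains all ancestors of its members. Its complement is an \emph{upper set}. By Lemma~\ref{lem:topo}, the flips of $I$ can be performed first, and they lead to a well-defined triangulation $T[I]$. If $F$ is shortest, then so are its reorderings, their prefixes and their reversals.

The next lemma rests on the well-known fact that the five triangulations of a convex pentagon form a cycle of flips.

\begin{lemma}\label{lem:pentagon}
Let $F$ be shortest and let $g$ continue $f$. Then at least two triangles with side $\varphi(f)$ are destroyed by flips other than $g$.
\end{lemma}
\begin{proof}
If there is no such triangle, both arcs leaving $f$ end in $g$. We can then move $f$ directly before $g$, where the two flips cancel.

Suppose that there is exactly one, destroyed by $h$. Then the arcs $f\to h$, $h\to g$ and $f\to g$ include both arcs leaving $f$ and both arcs entering $g$. So we can move $f$ directly before $h$, and $g$ directly after $h$. Name the points so that $f$ replaces $ac$ by $bd$ in the quadrilateral $abcd$, and $h$ replaces $bc$ by $dp$ in $bpcd$. Then $g$ replaces $bd$ by $ap$ in $abpd$. Each angle of the simple pentagon $abpcd$ is an angle of one of these three quadrilaterals, so the pentagon is strictly convex. Replacing $bc$ by $ap$ and then $ac$ by $dp$ now gives the same result with two flips.

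In both cases $F$ is not shortest.
\end{proof}

The algorithm of Feng et al.\ \cite{Feng} walks from a necessary edge to an edge that can be flipped next, flips it, and steps back. Aichholzer et al.\ \cite{ADK} keep the walk on a stack and avoid guessing the lengths of the individual walks. We use the same kind of recursion. However, we guess one side for each triangle, similarly to the branching on pairs of edges in \cite{LiXia}, and we prune with Lemma~\ref{lem:pentagon}. This leaves fewer than $6.07$ choices per flip.

The larger gain comes from bidirectional search \cite{Pohl}. It does not suffice to run the same search from both ends. A search guided by necessary edges finds the flips in one particular order, and the two orders need not meet in the middle. Moreover, the flips left over by the first search may be scattered among edges common to $\Ts$ and $\Te$, where no necessary edge leads to them. We therefore use a second process, which starts from a constant number of edges of $\Te$ and can stop wherever the first process has stopped. It undoes the sets described in the next definition.

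\begin{definition}
Let $R$ be an upper set and $S\subseteq R$. We write $\langle S\rangle_R$ for the set of flips reachable from $S$ in the subgraph $G_F[R]$ induced by $R$. This set is again an upper set.
\end{definition}

The flips missed by both processes will have a very restricted effect, which we can enumerate directly.

\subsection{Actions of the construction}

Both processes maintain a current triangulation. Each edge has a \emph{debt} in $\{0,1,2\}$, an edge may be \emph{frozen}, and a triangle may \emph{point} to one of its sides. Initially all debts are $0$, no edge is frozen and no triangle points. The triangulation is modified by two types of actions.

\begin{quote}
(i) Let a triangle that does not yet point anywhere point to a side that is not frozen. Each of its other two sides has its debt lowered by one, if that debt is positive.

(ii) Flip an edge of debt $0$ whose two triangles point to it and form a strictly convex quadrilateral. The new edge has debt $2$. The new triangles do not point.
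\end{quote}

A pointer is a guess of the side whose flip will destroy the triangle. The debts enforce Lemma~\ref{lem:pentagon}. The procedure $\Pull(e,H)$ in Fig.~\ref{fig:nd} guesses the flips that must precede the flip of $e$, performs them, and flips $e$. Here $H$ is a half-plane bounded by the line through $e$. If $H$ is omitted, it is chosen by any fixed rule.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
$\Clear(e,H)$\\
\hspace*{3mm}1. Let $\Delta$ be the current triangle in $H$ with side $e$. Guess a side $e'$ of $\Delta$ and let $\Delta$ point to $e'$.\\
\hspace*{3mm}2. \textbf{If} $e'=e$ \textbf{then} return.\\
\hspace*{3mm}3. Activate $e'$. Call $\Clear(e',H')$, where $H'$ is the half-plane of $e'$ not containing $\Delta$.\\
\hspace*{3mm}4. Flip $e'$ and go to step 1.

\medskip
$\Pull(e,H)$\\
\hspace*{3mm}1. Activate $e$. Call $\Clear(e,H)$, and then $\Clear(e,\overline H)$ for the opposite half-plane $\overline H$.\\
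\hspace*{3mm}2. Flip $e$.

\medskip
$\Advance(q)$ \quad /* starts from $\Ts$ */\\
\hspace*{3mm}1. Guess a list of at most $q$ pairs $(i,\ell)$ with $1\le i\le 3n$ and $1\le \ell\le k$.\\
\hspace*{3mm}2. \textbf{For} each pair $(i,\ell)$ in the list \textbf{do}\\
\hspace*{3mm}2.1\quad Let $e$ be the $i$-th edge of the current triangulation.\\
\hspace*{3mm}2.2\quad \textbf{Repeat} $\ell$ times: call $\Pull(e)$, and let $e$ be the edge created by its last flip.\\
\hspace*{3mm}3. \textbf{While} there is a necessary edge \textbf{do} call $\Pull(e)$ for the first necessary edge $e$.

\medskip
$\Spread(M,E)$ \quad /* starts from the triangulation $M$, with $E\subseteq M$ */\\
\hspace*{3mm}/* The edges of $E$ and all created edges are \emph{open} until they are frozen or flipped. */\\
\hspace*{3mm}1. \textbf{While} there is an open edge \textbf{do}\\
\hspace*{3mm}1.1\quad \textbf{If} some triangle has an open side $e$ and a frozen side \textbf{then} take the first such triangle\\
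\hspace*{11mm}and side $e$, and let $H$ be the half-plane of $e$ containing this triangle.\\
\hspace*{3mm}1.2\quad \textbf{Else} let $e$ be the first open edge, and choose $H$ by the fixed rule.\\
\hspace*{3mm}1.3\quad Guess one of two options: freeze $e$, or call $\Pull(e,H)$.
\end{minipage}}
\caption{The nondeterministic construction processes}\label{fig:nd}
\end{figure}

An edge is \emph{active} from its activation until it is flipped. An execution fails if it asks for a triangle or edge that does not exist, activates an edge that is already active, or attempts an action that (i) and (ii) do not allow. A \emph{branch} is an initial part of an execution in which no failure has occurred. Its \emph{cost} is the number of activations, that is, the number of flips performed plus the number of active edges.

A pass through steps 1--4 of \Clear\ is a \emph{round}. The rounds of the call in step 3 are its \emph{children}. The \emph{label} of a round is left or right, according to the position of $e'$ as seen on entering $\Delta$ across $e$. A pointing triangle survives until the side it points to is flipped, and an active edge is flipped only by the call that activated it. This gives two facts about a completed round.

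\begin{itemize}
\item[(F1)] A left round replaces $\Delta$ by a triangle whose right side is the new edge. Its left side is the left side of the last triangle considered by the call in step 3. Right rounds behave symmetrically.
\item[(F2)] If $e'$ has debt $d$ when it is activated, then the round has at least $d$ children.
\end{itemize}

To see (F2), note that both triangles at $e'$ already point whenever a deeper call is running. So only the children themselves can lower the debt of $e'$, each by at most one.

\subsection{Nondeterministic construction processes}

We now show that correct guesses let \Advance\ and \Spread\ follow a shortest sequence.

\begin{lemma}\label{lem:pull}
Let $F$ be shortest. Suppose that a branch has performed exactly a lower set $I$ of $F$, that no edge is active and that no triangle points. Let $f\notin I$ be a flip such that $\varepsilon(f)$ is present and no flip of $\Anc(f)\setminus I$ removes a frozen edge. Then, for either $H$, some execution of $\Pull(\varepsilon(f),H)$ performs exactly $\Anc(f)\setminus I$, in topological order, and leaves no triangle pointing.
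\end{lemma}
\begin{proof}
In step 1 of \Clear, always guess the side removed by the flip of $F$ that destroys $\Delta$. Consider a call $\Clear(\varepsilon(g),\cdot)$. By $(*)$, the triangle $\Delta$ is destroyed either by $g$, in which case the call returns, or by a proper ancestor $g'$ of $g$, in which case $e'=\varepsilon(g')$. So the active edges belong to a chain of flips beginning with $f$, each a proper ancestor of the previous one. In particular, no edge is activated twice, and no pointer is set to a frozen edge.

Every pointing triangle is destroyed in $F$ by a flip of this chain. When the call for $g$ executes step 1, the only flip of the chain that can destroy $\Delta$ is $g$. The only triangle that can already point to $\varepsilon(g)$ lies on the other side of that edge. Hence $\Delta$ does not point yet, and the action is allowed.

When $\varepsilon(g)$ is about to be flipped, the two triangles that $g$ destroys in $F$ are present and point to it. Thus the in-neighbours of $g$ have been performed, and by induction so have all its proper ancestors. If $\varepsilon(g)$ is an initial edge, its debt is $0$. Otherwise, by Lemma~\ref{lem:pentagon} and $(*)$, two triangles with side $\varepsilon(g)$ have already been destroyed by other flips. Both pointed to other sides, so the debt is again $0$. The flip is therefore allowed.

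Only ancestors of $f$ are performed, so the execution ends. The performed flips then form a lower set containing $f$, and every triangle that pointed has been destroyed.
\end{proof}

\begin{lemma}\label{lem:advance}
Let $F$ be a shortest sequence from $\Ts$ to $\Te$ of length $k\ge1$. Let $q\ge 1$ and $b=\lceil k/q\rceil$. Some branch of $\Advance(q)$ performs a topological sorting of $D_F$ such that, for each $t$, its cost just after the $t$-th flip is at most $t+2b$.
\end{lemma}
\begin{proof}
Let $I$ be the lower set performed so far. Suppose that some flip $f$ satisfies $|\Anc(f)\setminus I|\ge b$. Choose such an $f$ none of whose proper ancestors does. Since $f$ has at most two in-neighbours, $|\Anc(f)\setminus I|<2b$.

Let $g_1,\dots,g_\ell=f$ be the longest sequence of flips outside $I$ that ends in $f$ and in which each flip continues the previous one. The edge $\varepsilon(g_1)$ is present. By Lemma~\ref{lem:pull} and $(*)$, one pass through steps 2.1 and 2.2 can perform exactly $\Anc(f)\setminus I$. We repeat this as long as possible, which is at most $k/b\le q$ times.

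From then on, all sets $\Anc(f)\setminus I$ have fewer than $b$ elements. Every necessary edge is removed by a flip outside $I$, so Lemma~\ref{lem:pull} applies throughout step 3. The process ends in $\Te$, and it has performed all flips because $F$ is shortest. Each call of \Pull\ has performed fewer than $2b$ flips, which gives the bound on the cost.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $F$ be a shortest sequence ending in $M$, let $R$ be an upper set, and let $J=\langle S\rangle_R$. For some $E\subseteq M$ with $|E|\le|S|$, a branch of $\Spread(M,E)$ of cost $|J|$ leads from $M$ to $T[F\setminus J]$.
\end{lemma}
\begin{proof}
Pass to the reversed sequence, which starts in $M$. There $J$ is a lower set. Each of its flips can be reached from $S$, without leaving $J$, by steps from a flip to an in-neighbour or to the flip that continues it. If a flip of $S$ continues another flip $f$, replace it by $f$, which lies in $J$ by $(*)$. This preserves reachability. After repeating this as long as possible, $E=\{\varepsilon(f):f\in S\}$ consists of edges of $M$.

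In step 1.3, pull $e$ as in Lemma~\ref{lem:pull} if a flip of $J$ removes $e$, and freeze $e$ otherwise. Only flips of $J$ are performed. At the end no edge is open. So the performed set contains $S$, and it contains every flip of $J$ that continues a performed flip. It is also a lower set, and hence it equals $J$.
\end{proof}

\subsection{The number of sequences of actions}

Let $\gamma=1/0.165<6.07$.

\begin{theorem}\label{thm:count}
Let $q\ge 0$ be a constant. Depth-first search visits all branches of cost at most $m$
\begin{itemize}
\item[(a)] of $\Advance(q)$ in time $O^{*}(\gamma^{m})$;
\item[(b)] of $\Spread(M,E)$, for any $M$ and $|E|\le q$, in time $O^{*}(8.04^{m})$.
\end{itemize}
\end{theorem}

The proof follows three lemmas. In each process we assign a \emph{value} to every contiguous piece of a branch, in such a way that values multiply under concatenation. For \Advance, a piece that raises the cost by $c$ has value $0.165^{c}$.

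\begin{lemma}\label{lem:countA}
In \Advance, from any state, the completed executions of a call of \Clear\ have total value at most $2.14$. Those of a call of \Pull\ have total value at most $0.76$.
\end{lemma}
\begin{proof}
Let $z=0.165$. An execution of \Clear\ is determined by the ordered forest of its rounds and their descendants, with their labels. Its value is $z$ raised to the number of nodes. Call a node \emph{bent} if it has children and its last child has the opposite label. Consecutive siblings or consecutive roots $u,v$ obey two rules.
\begin{itemize}
\item[(1)] If $u$ and $v$ have different labels, then $v$ has at least two children.
\item[(2)] If they have the same label and $u$ is bent, then $v$ has at least one child.
\end{itemize}
Indeed, in case (1) fact (F1) shows that $v$ flips the edge created by $u$, which has debt $2$. In case (2) it shows that $v$ flips the edge created by the last child of $u$. The debt of that edge has been lowered exactly once, by the pointer set just before the flip of $u$. Both rules now follow from (F2).

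Consider all nonempty forests that obey the rules and whose last root is labelled left. Let $X$ be their total value. Let $Y$ be the contribution of those with at least two roots, and $Z$ that of those whose last root is not bent. The label right gives the same sums.

A tree with a given root label has value $z$ if it is a single node. The other trees with a non-bent root have total value $zX$, and so do the trees with a bent root. Requiring at least two children changes $zX$ to $zY$ in both cases. Splitting off the last tree of a forest gives
\[
Y=zZ+2zX(X+Y),\qquad Z=z(1+X)+zZ+zX(X+Y),\qquad X=z(1+2X)+Y.
\]
At $(Y,Z,X)=(0.215,\,0.4,\,0.57)$ the right-hand sides are less than $0.214$, $0.399$ and $0.569$. By induction on $\ell$, the sums restricted to forests with at most $\ell$ nodes are therefore bounded by $0.215$, $0.4$ and $0.57$, and so are the full sums. The totals in the lemma are at most $1+2X\le2.14$ and $z(1+2X)^2<0.76$.
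\end{proof}

In \Spread\ we must also pay for the guesses in step 1.3. These are cheaper when $e$ has a frozen neighbour. Call a freezing \emph{isolated} if its edge was chosen in step 1.2.

\begin{lemma}\label{lem:isolated}
A branch of $\Spread(M,E)$ contains at most $|E|$ isolated freezings.
\end{lemma}
\begin{proof}
Call an edge \emph{marked} if it is open, frozen or active. Join two marked edges if they share a triangle, and call the connected components \emph{clusters}. Initially there are at most $|E|$ clusters.

An edge that becomes active is already marked or shares a triangle with an active edge. A flip replaces a marked edge by a marked edge with the same four neighbours, and it changes other adjacencies only among these four. So clusters are never created or split, and the number of clusters without a frozen edge never grows.

In step 1.2 no edge is active and no open edge is joined to a frozen one. Hence the cluster of $e$ has no frozen edge, and freezing $e$ lowers the number of such clusters.
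\end{proof}

Give an open edge that is not active the \emph{weight} $1.205$ if its debt is positive, and $1.355$ if its debt is $0$. All other edges have weight $1$. Let $\Phi$ be the product of the weights of all current edges. For \Spread, a piece of a branch that raises the cost by $c$ and contains $i$ isolated freezings has value
\[
8.04^{-c}\cdot 2^{-i}\cdot \Phi_{\rm after}/\Phi_{\rm before}.
\]
Activating an edge of weight $w$ and later flipping it together contribute the factor $1.205/(8.04\,w)<0.15/w$.

\begin{lemma}\label{lem:countS}
In \Spread, from any state, the completed executions of a call of \Clear\ have total value at most $1.73$. The completed executions of one iteration of the loop have total value at most $1$.
\end{lemma}
\begin{proof}
Put $(V_0,V_1,V_2)=(1.73,\,0.73,\,0.21)$ and $(U_0,U_1)=(1.403,\,0.403)$. Suppose that a call $\Clear(e,H)$ is about to execute step 1. We claim that the ways to complete the call with at least $j$ further rounds have total value at most $V_j$ for $j\le 2$. We also claim the bound $U_j$ for $j\le1$ if the call has just finished a round. We prove both claims for completions with at most $\ell$ actions, by induction on $\ell$.

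Attach a pair $(\alpha,p)$ to each side $e'\ne e$ of $\Delta$. The number $\alpha$ bounds the factor by which the weight of $e'$ grows if $\Delta$ points elsewhere. The number $p$ bounds the total value of activating $e'$, completing the nested call, and flipping $e'$. If $e'$ is frozen or active, we take $(1,0)$. Otherwise let $e'$ have debt $d$ and weight $w$. By (F2) and induction, any $p\ge 0.15\,V_d/w$ will do. If $d>0$, then $e'$ was created by a flip, so $w=1.205$. Since $1.355/1.205<1.125$, we can take
\[
(\alpha,p)=(1,\ 0.26)\ \text{ if } d=0,\qquad (1.125,\ 0.091)\ \text{ if } d=1,\qquad (1,\ 0.027)\ \text{ if } d=2 .
\]

Let $(\alpha,p)$ and $(\alpha',p')$ be the pairs of the two sides. Let $\chi=1$ if $j=0$ and $\chi=0$ otherwise, and let $U=U_{\max(j-1,0)}$. The three guesses in step 1 have total value at most
\[
\chi\alpha\alpha'+(p\alpha'+\alpha p')\,U.
\]
We have $\chi\le U$ and $p'\le0.26\,\alpha'$. So replacing $(\alpha,p)=(1.125,\,0.091)$ by $(1,\,0.26)$ increases this expression by
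\[
0.169\,\alpha'U-0.125\,(\chi\alpha'+p'U)\ \ge\ (0.169-0.125\cdot1.26)\,\alpha'U\ >\ 0 .
\]
We may therefore assume that $\alpha=\alpha'=1$ and $p,p'\le0.26$. Just after a round, one of the two sides has debt $2$ by (F1), and then $p+p'\le0.287$. The claims follow from
\[
1+0.52\,U_0\le V_0,\quad 0.52\,U_0\le V_1,\quad 0.52\,U_1\le V_2,\quad 1+0.287\,U_0\le U_0,\quad 0.287\,U_0\le U_1 .
\]

Now consider an iteration whose edge $e$ has weight $w$. If $e$ is chosen in step 1.2, the total value is at most $(0.5+0.15\,V_0^2)/w<1$.

If $e$ is chosen in step 1.1, the first triangle of the first call of \Clear\ has a frozen side. Let $(\alpha,p)$ be the pair of its third side. This call has value at most $\alpha$ if it has no round, and its executions with at least one round have total value at most $pU_0$. For each of the four possible pairs,
\[
(\alpha+pU_0)V_0\le2.362\qquad\text{and}\qquad \alpha V_1+pU_0V_0\le1.362 .
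\]
The first number bounds the total value of the two calls of \Clear. The second bounds it when the two calls together have at least one round, which they must if $e$ has positive debt. Thus the iteration has total value at most $(1+0.15\cdot2.362)/1.355<1$ if $e$ has debt $0$, and at most $(1+0.15\cdot1.362)/1.205<1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
In \Advance, fix one of the at most $(3nk+1)^q$ lists of step 1. All other guesses have at most three outcomes, and the work between consecutive guesses is polynomial. So it suffices to count the branches of cost at most $m$ that end just before a guess.

We first account for unfinished calls. Let $V=2.14$ in case (a) and $V=1.73$ in case (b). The sequences of completed rounds with which a call $\Clear(e,H)$ can begin have total value at most $V$. This is clear if only the empty sequence is possible. Otherwise each sequence extends to a completed call by pointing to $e$, and this does not lower its value.

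Starting a round, by setting the pointer and activating $e'$, has at most two outcomes. Their total value is at most $s=2\cdot0.165$ in case (a) and $s=2\cdot1.125/8.04$ in case (b). In both cases $sV<0.71$. A piece that begins with a call of \Clear\ and ends before a guess at recursion depth $h$ consists of $h+1$ sequences of completed rounds, separated by $h$ starts of rounds. These pieces have total value at most $\sum_{h\ge0}V(sV)^h=O(1)$. Hence the pieces that begin with a call of \Pull\ and end before a guess inside it also have total value $O(1)$.

(a) By Lemma~\ref{lem:countA}, the branches to be counted have total value $\sum_{i\ge0}0.76^{i}\cdot O(1)=O(1)$, where $i$ is the number of completed calls of \Pull. Each has value at least $\gamma^{-m}$.

(b) A branch of cost at most $m$ contains at most $m$ calls of \Pull\ and at most $m+q$ freezings. By Lemma~\ref{lem:countS}, the branches to be counted have total value $O(m+q+1)$. Initially $\Phi\le1.355^{q}$, and always $\Phi\ge1$. By Lemma~\ref{lem:isolated}, each of these branches has value at least $8.04^{-m}\cdot 2.71^{-q}$.
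\end{proof}

\subsection{Joining the two constructions}

The next theorem says where to stop \Advance. A prescribed number of the remaining flips can then be undone by \Spread\ from a constant number of edges. The flips in between fall into short pieces, and the triangulations separating these pieces use only edges that are already known.

\begin{theorem}\label{thm:split}
Let $F=\langle f_1,\dots,f_k\rangle$ lead from $\Ts$ to $\Te$, and put $R_t=\{f_{t+1},\dots,f_k\}$ and $T_t=T[F\setminus R_t]$. Let $q\ge1$ and $y\ge0$ be integers, and let $b=\lceil k/q\rceil$. There are an index $t$ and upper sets $J_0\subset J_1\subset\dots\subset J_s=R_t$ such that, with $N_i=T[F\setminus J_i]$:
\begin{itemize}
\item[(1)] $J_0=\langle S\rangle_{R_t}$ for some $S$ with $|S|\le q$, and $|J_0|\le y$. If $t>0$, then $|J_0|\ge y-2b$.
\item[(2)] For $i\ge1$, the set $J_i\setminus J_{i-1}$ has at most $b$ flips and equals $\langle \{g_i\}\rangle_{R_t\setminus J_{i-1}}$ for some flip $g_i$.
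\item[(3)] $N_i\subseteq T_t\cup\Te$ for all $i$.
\item[(4)] $\delta(N_0)\le y+q$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mu(t)$ be the largest size of a set $\langle S\rangle_{R_t}$ with $|S|\le q$. The set $\langle S\rangle_{R_t}$ is the union of the sets $\langle\{g\}\rangle_{R_t}$ for $g\in S$. Among more than $q$ subsets of $F$, one has at most $b$ elements that lie in no other. Hence
\begin{equation}\label{eq:seeds}
|\langle S\rangle_{R_t}|\le\mu(t)+jb\qquad\text{whenever } |S|\le q+j .
\end{equation}
Since $\mu(k)=0$, there is a least $t$ with $\mu(t)\le y$. Let $J_0=\langle S\rangle_{R_t}$ attain $\mu(t)$.

(1) If $t>0$, then some $S'$ with $|S'|\le q$ satisfies $|\langle S'\rangle_{R_{t-1}}|\ge y+1$. A back arc from $f_t$ leaves $R_{t-1}$. So every flip of this set other than $f_t$ is reachable in $G_F[R_t]$ from $S'\setminus\{f_t\}$ or from one of the at most two out-neighbours of $f_t$ in $D_F$. By (\ref{eq:seeds}), $y\le\mu(t)+2b$.

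(2) As long as $J_{i-1}\ne R_t$, pick $g_i\in R_t\setminus J_{i-1}$ and put $J_i=J_{i-1}\cup\langle\{g_i\}\rangle_{R_t}$. No arc of $G_F[R_t]$ leaves $J_{i-1}$, so $J_i\setminus J_{i-1}$ has the stated form. It is contained in $\langle S\cup\{g_i\}\rangle_{R_t}\setminus J_0$, which has at most $b$ flips by (\ref{eq:seeds}).

(3) An edge of $N_i\setminus T_t$ was created by a flip $f\in R_t\setminus J_i$. If a later flip $g$ removed it, then $g\in J_i$, and the back arc $g\to f$ would put $f$ into $J_i$. So the edge survives and belongs to $\Te$.

(4) By $(*)$, the ends of a back arc inside $J_0$ are joined by a directed path of $D_F$, and this path stays in the upper set $J_0$. Hence $D_F[J_0]$ has at most $q$ weakly connected components, and so at least $|J_0|-q$ arcs. The flips of $J_0$ destroy $2|J_0|$ triangles, and each arc stands for one of these that is also created in $J_0$. Thus they destroy at most $|J_0|+q$ triangles of $N_0$. All other triangles of $N_0$ belong to $\Te$.
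\end{proof}

It remains to list the triangulations $N_i$, given $T_t$. We use the matching between crossing edges of two triangulations found by Aichholzer et al.\ \cite{Nicely}, together with the decomposition of Dulmage and Mendelsohn \cite{DM}.

\begin{lemma}\label{lem:mix}
Given a triangulation $M$ and integers $a,r\ge0$, one can compute in time $O^{*}(\gamma^{a}\cdot 0.835^{-r})$ a family $\mathrm{Mix}(M,a,r)$ of triangulations that contains every triangulation $N\subseteq M\cup\Te$ with
\[
|N\setminus M|\le a\qquad\text{and}\qquad |N\setminus M|+\delta(N)/2\le a+r .
\]
\end{lemma}
\begin{proof}
For $A\subseteq\Te\setminus M$, let $C(A)\subseteq M\setminus\Te$ be the set of edges of $M$ that cross an edge of $A$. The set $M_A=(M\setminus C(A))\cup A$ is non-crossing. So $|C(A)|\ge|A|$, with equality exactly when $M_A$ is a triangulation. Every triangulation $N\subseteq M\cup\Te$ is contained in $M_A$ for $A=N\setminus M$, and hence equals it.

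By Hall's theorem there is a bijection $\pi:\Te\setminus M\to M\setminus\Te$ such that $\pi(e)$ crosses $e$ for all $e$. It can be computed in polynomial time. Draw an arc $e\to e'$ if $e$ crosses $\pi(e')$. Then $M_A$ is a triangulation if and only if $C(A)=\pi(A)$, that is, if and only if no arc leaves $A$. Call the strongly connected components \emph{blocks}, and order them so that every arc between blocks goes to an earlier block.

For each binary string of length $a+r$ with at most $a$ ones, scan the blocks in order. A block is \emph{available} if all arcs leaving it end in accepted blocks. For an available block, read the next bit, and \emph{accept} the block on $1$ and \emph{reject} it on $0$. Skip all other blocks. When the blocks or the bits run out, output $M_A$, where $A$ is the union of the accepted blocks. With $\tau=0.165/0.835<1$, the number of strings is
\[
\sum_{i\le a}\binom{a+r}{i}\le\tau^{-a}(1+\tau)^{a+r}=\gamma^{a}\cdot0.835^{-r}.
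\]

Let $N=M_A$ be as in the statement, and consider the scan that accepts exactly the blocks inside $A$. It accepts at most $|A|$ blocks. So it suffices to show that it rejects at most $\delta(N)/2$ blocks.

Let $B$ be a rejected block. All arcs leaving $B$ end in $A$, and $\pi(A)$ is disjoint from $N$. Hence the edges of $N$ crossed by edges of $B$ are exactly those of $\pi(B)$. In particular, no edge of $N$ is crossed by two different rejected blocks.

Choose one edge from each rejected block, and let $e,e'$ be two of the chosen edges. Suppose that $\pi(e)=vw$ and $\pi(e')=uw$ are sides of a triangle $uvw$ of $N$. The edge $e$ crosses $vw$ but not $uw$, so it ends in $u$ or crosses $uv$. Likewise $e'$ ends in $v$ or crosses $uv$. They do not both cross $uv$, so by symmetry we may assume that $e$ ends in $u$. Inside the triangle, $e$ then separates the point where $e'$ crosses $uw$ from the point where $e'$ meets $uv$. So $e$ and $e'$ cross, although both belong to $\Te$.

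Thus no two of the edges $\pi(e)$, for the chosen edges $e$, share a triangle of $N$. Each lies in two triangles of $N$, and these are not triangles of $\Te$. This gives the required bound.
\end{proof}

\subsection{The deterministic algorithm}

The algorithm \textbf{FLIPMEET} in Fig.~\ref{fig:det} collects a family of triangulations and looks for a path inside it. A process is run with \emph{budget} $m$ by visiting all its branches of cost at most $m$. It \emph{meets} the triangulations that occur on these branches.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
$\textbf{FLIPMEET}(\Ts,\Te,k)$\\
\hspace*{3mm}Input: two triangulations of $\cal P$ and an integer $k\ge1$.\\
\hspace*{3mm}Output: YES if their flip distance equals $k$, and NO if it exceeds $k$.

\medskip
\hspace*{3mm}1. \textbf{If} $|\Te\setminus\Ts|>k$ \textbf{then return} NO.\\
\hspace*{3mm}2. Let $q=2000$, \ $b=\lceil k/q\rceil$, \ $y=\lfloor0.476\,k\rfloor$, \ $x=k-y+2b$, \ $r=\lceil(y+q)/2\rceil$.\\
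\hspace*{3mm}3. Let $\cal N$ be the set of all triangulations contained in $\Ts\cup\Te$.\\
\hspace*{3mm}4. \textbf{For} $t=0$ \textbf{to} $x$ \textbf{do}\\
\hspace*{3mm}4.1\quad Run $\Advance(q)$ with budget $t+2b$.\\
\hspace*{3mm}4.2\quad \textbf{For} each triangulation $M$ met in this run \textbf{do} add $\mathrm{Mix}(M,x-t,r)$ to $\cal N$.\\
\hspace*{3mm}5. \textbf{For} each $N\in\cal N$ and each $e\in N$ \textbf{do} run $\Spread(N,\{e\})$ with budget $b$.\\
\hspace*{3mm}6. \textbf{For} each $E\subseteq\Te$ with $|E|\le q$ \textbf{do} run $\Spread(\Te,E)$ with budget $y$.\\
\hspace*{3mm}7. Run breadth-first search from $\Ts$ in the subgraph of the triangulations graph induced by\\
\hspace*{7mm}all triangulations met in steps 4.1, 5 and 6.\\
\hspace*{3mm}8. \textbf{If} $\Te$ is reached within $k$ flips \textbf{then return} YES \textbf{else return} NO.
\end{minipage}}
\caption{The deterministic algorithm}\label{fig:det}
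\end{figure}

\begin{theorem}\label{thm:main}
\textsc{Parameterized Flip Distance} can be solved deterministically in time $O^{*}(2.7^{k})$. If the flip distance is at most $k$, a shortest flip sequence is found within the same time.
\end{theorem}
\begin{proof}
If \textbf{FLIPMEET} answers YES, it has found a sequence of at most $k$ flips. Conversely, suppose that the flip distance is exactly $k\ge1$. Each flip inserts one edge, so step 1 does not reject. Let $F$ be a shortest sequence, ordered as in Lemma~\ref{lem:advance}. Take $t$, $J_i$ and $N_i$ from Theorem~\ref{thm:split}, and note that $N_s=T_t$.

We first show that $t\le x$ and that all $N_i$ lie in $\cal N$. For $t=0$ this follows from step 3 and Theorem~\ref{thm:split}(3). Let $t>0$ and put $\kappa=|R_t\setminus J_0|$. By Theorem~\ref{thm:split}(1),
\[
0\le\kappa=k-t-|J_0|\le x-t .
\]
By Lemma~\ref{lem:advance}, the run with budget $t+2b$ meets $T_t$. Fix $i$ and let $c=|J_i\setminus J_0|$. The triangulation $N_i$ arises from $T_t$ by $\kappa-c$ flips, and $N_0$ arises from $N_i$ by $c$ flips. With Theorem~\ref{thm:split}(4) we get
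\[
|N_i\setminus T_t|\le\kappa-c\le x-t,\qquad |N_i\setminus T_t|+\frac{\delta(N_i)}2\le\kappa-c+\frac{y+q+2c}{2}\le x-t+r .
\]
So $N_i\in\mathrm{Mix}(T_t,x-t,r)$ by Theorem~\ref{thm:split}(3) and Lemma~\ref{lem:mix}.

The graph in step 7 now contains the following paths.
\begin{itemize}
\item Step 4.1 meets a path of length $t$ from $\Ts$ to $N_s$.
\item For $i=s,\dots,1$, step 5 meets a path of length $|J_i\setminus J_{i-1}|\le b$ between $N_i$ and $N_{i-1}$. This is Lemma~\ref{lem:spread}, applied to the shortest sequence formed by $F\setminus J_{i-1}$, its upper set $R_t\setminus J_{i-1}$, and the flip $g_i$.
\item Step 6 meets a path of length $|J_0|\le y$ between $N_0$ and $\Te$, again by Lemma~\ref{lem:spread}.
\end{itemize}
Their lengths add up to $k$, so the answer is YES.

We turn to the running time. Step 3 tests at most $2^{k}$ subsets of $\Te\setminus\Ts$. By Theorem~\ref{thm:count}(a) and Lemma~\ref{lem:mix}, step 4 takes time
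\[
\sum_{t=0}^{x}O^{*}\bigl(\gamma^{t+2b}\cdot\gamma^{x-t}\cdot0.835^{-r}\bigr)=O^{*}\bigl(\gamma^{k-y+4b}\cdot0.835^{-y/2}\bigr).
\]
This dominates $2^k$, and it also bounds $|{\cal N}|$. By Theorem~\ref{thm:count}(b), step 5 multiplies this bound by $O^{*}(8.04^{b})$, and step 6 takes time $O^{*}(8.04^{y})$. We have $\ln\gamma<1.802$, $-\ln0.835<0.181$ and $\ln8.04<2.085$. So the natural logarithms of the resulting bases are less than
\[
0.524\cdot1.802+0.238\cdot0.181+\frac{4\cdot1.802+2.085}{2000}<0.992
\qquad\text{and}\qquad 0.476\cdot2.085<0.9925 .
\]
Both are below $\ln2.7>0.993$. If the triangulations are stored as sorted edge lists in a balanced search tree, step 7 takes polynomial time per triangulation.

Finally, test whether $\Ts=\Te$, and if not, run \textbf{FLIPMEET} for $k'=1,\dots,k$. If the flip distance is at most $k$, it is the first $k'$ with answer YES, and step 7 supplies a shortest sequence. Otherwise all answers are NO. The total time is $O^{*}(2.7^{k})$.
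\end{proof}

\begin{theorem}\label{thm:space}
\textsc{Parameterized Flip Distance} can be solved deterministically in time $O^{*}(6.07^{k})$ and polynomial space.
\end{theorem}
\begin{proof}
Run $\Advance(0)$ with budget $k$, and record the least number of flips with which a branch reaches $\Te$. Every necessary edge must be flipped, so by Lemma~\ref{lem:pull} some branch follows a shortest sequence. Its cost is the flip distance. The time bound is Theorem~\ref{thm:count}(a), and depth-first search stores only one branch at a time.
\end{proof}

The proofs use the point set only through local geometry and two facts: every non-crossing set of edges extends to a triangulation, and all triangulations have equally many edges. Both theorems therefore also hold for polygonal regions with holes and interior points.

\section{Conclusion}

We have solved \textsc{Parameterized Flip Distance} in time $O^{*}(2.7^{k})$, compared with $O^{*}(k\cdot32^{k})$ in \cite{Feng} and $O^{*}(16^{k})$ in \cite{ADK}. The dependence on $n$ is $n^{q+O(1)}$ with $q=2000$, and it would be useful to obtain the same base with a small polynomial factor.

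A natural target is $O^{*}(2^{k})$. In a convex polygon whose triangulations have $k/2$ diagonals, all $2^{k-o(k)}$ triangulations lie within distance $k/2$ of a fan, so a search that lists all triangulations at half the distance cannot do better. We have not reached this target. Even an exact halving of the exponent in Theorem~\ref{thm:space} would leave a base above $2.46$, so it seems to require further structural properties of shortest flip sequences.

\begin{thebibliography}{99}
\bibitem{Nicely} O.~Aichholzer, F.~Aurenhammer, S.-W.~Cheng, N.~Katoh, G.~Rote, M.~Taschwer and Y.-F.~Xu. Triangulations intersect nicely. \emph{Discrete Comput. Geom.} 16:339--359, 1996.
\bibitem{ADK} O.~Aichholzer, J.~Dorfer and K.~Kobbe. Simpler and faster fixed-parameter tractability for the triangulation flip distance. arXiv:2612.31649, 2026.
\bibitem{AMP} O.~Aichholzer, W.~Mulzer and A.~Pilz. Flip distance between triangulations of a simple polygon is NP-complete. \emph{Discrete Comput. Geom.} 54(2):368--389, 2015.
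\bibitem{Kelk} M.~Bosch-Calvo and S.~Kelk. An improved kernel for the flip distance problem on simple convex polygons. \emph{Inform. Process. Lett.} 182:106381, 2023.
\bibitem{Dorfer} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.
\bibitem{DM} A.~L.~Dulmage and N.~S.~Mendelsohn. Coverings of bipartite graphs. \emph{Canad. J. Math.} 10:517--534, 1958.
\bibitem{Feng} Q.~Feng, S.~Li, X.~Meng and J.~Wang. An improved FPT algorithm for the flip distance problem. \emph{Inform. and Comput.} 281:104708, 2021. arXiv:1910.06185.
\bibitem{Hurtado} F.~Hurtado, M.~Noy and J.~Urrutia. Flipping edges in triangulations. \emph{Discrete Comput. Geom.} 22(3):333--346, 1999.
\bibitem{KSX} I.~Kanj, E.~Sedgwick and G.~Xia. Computing the flip distance between triangulations. \emph{Discrete Comput. Geom.} 58(2):313--344, 2017.
\bibitem{Lawson} C.~L.~Lawson. Transforming triangulations. \emph{Discrete Math.} 3(4):365--372, 1972.
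\bibitem{LiXia} H.~Li and G.~Xia. An $O(3.82^k)$ time FPT algorithm for convex flip distance. \emph{Discrete Comput. Geom.} 73(3):702--718, 2025.
\bibitem{Lubiw} A.~Lubiw and V.~Pathak. Flip distance between two triangulations of a point set is NP-complete. \emph{Comput. Geom.} 49:17--23, 2015.
\bibitem{Lucas} J.~M.~Lucas. An improved kernel size for rotation distance in binary trees. \emph{Inform. Process. Lett.} 110(12--13):481--484, 2010.
\bibitem{Pilz} A.~Pilz. Flip distance between triangulations of a planar point set is APX-hard. \emph{Comput. Geom.} 47(5):589--604, 2014.
\bibitem{Pohl} I.~Pohl. Bi-directional search. \emph{Machine Intelligence} 6:127--140, 1971.
\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.} 1(3):647--681, 1988.
\end{thebibliography}

\end{document}
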